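\documentclass[reqno, 12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation and Landau's theorem}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fL}{\mathfrak{L}}
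\newcommand{\eps}{\varepsilon}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\vol}{vol}

\title[Soluble fibres over hypersurfaces of low degree]
{A short proof of the asymptotic for soluble fibres of a conic bundle
over a hypersurface of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the asymptotic of Sofos and Visse-Martindale for the
number of fibres with a rational point in a conic bundle over a hypersurface.
A divisor-sum identity and a count of lattice points in a disc replace the
half-dimensional sieve, and the relative error improves to $O(1/\log t)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

The question of how often a variety in a family has a rational point goes back
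to Serre~\cite{Serre90}. For families over projective space, Loughran and
Smeets~\cite{LS} bounded the number of everywhere locally soluble fibres of
bounded height and conjectured that their bound is sharp under suitable
hypotheses. A prediction for the leading constant was made by Loughran, Rome
and Sofos~\cite{LRS}.

Other bases over which asymptotics are known, for certain families, include
\begin{itemize}
\item toric varieties (Loughran~\cite{Lou},
Mitankin--Sch\"afer--Schindler--Wilsch~\cite{MSSW}),
\item wonderful compactifications of adjoint semi-simple groups
(Loughran--Takloo-Bighash--Tanimoto~\cite{LTT}),
\item hypersurfaces of low degree (Sofos and Visse-Martindale~\cite{SV}).
\end{itemize}
This article gives a simpler proof of the last result, with a smaller error
term.

\subsection{The set-up and the main theorem}\label{s:setup}

We work under the hypotheses of~\cite{SV}. Thus
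$f_1,f_2\in\Z[t_0,\ldots,t_{n-1}]$ are forms of the same even degree $d\geq2$.
Each of them defines a smooth projective hypersurface, and together they define
a complete intersection. Write $\sigma$ for the dimension of the locus in
$\mathbb{A}^n_{\mathbb{C}}$ where $\nabla f_1$ and $\nabla f_2$ are linearly
dependent, and suppose that
\begin{equation}\label{ass:Birch}
n-\sigma>3(d-1)2^d.
\end{equation}
In particular $n-d\geq 2$. Let $B\subset\mathbb{P}^{n-1}_\Q$ be defined by
$f_2=0$, with $B(\Q)\neq\varnothing$, and let $\phi:X\to B$ be the conic bundle
given on the standard affine charts by
\[
x_0^2+x_1^2=f_1(\bt)x_2^2 .
\]
With $H$ the naive height on $\mathbb{P}^{n-1}(\Q)$, the counting function is
\[
N(\phi,t):=\#\{b\in B(\Q):H(b)\leq t,\ b\in\phi(X(\Q))\}.
\]

\begin{theorem}\label{thm:main1}
There is a constant $c_\phi$ such that
\[
N(\phi,t)=c_\phi\frac{t^{n-d}}{(\log t)^{1/2}}
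+O\bigg(\frac{t^{n-d}}{(\log t)^{3/2}}\bigg)\qquad(t\geq2).
\]
\end{theorem}

This implies~\cite[Th.~1.1]{SV}, where the exponent in the error term is
$\frac12+\eps_d$ with $\eps_d^{-1}=5(d-1)2^{d+5}$. The proof is completed
in~\S\ref{s:proof}. In Theorem~\ref{thm:main2} we also recover the formula
of~\cite{SV} for $c_\phi$, and the fact that $c_\phi>0$ whenever some smooth
fibre has a rational point.

\subsection{The earlier arguments}\label{s:earlier}

Sofos and Visse-Martindale run Birch's circle method with an extra exponential
sum, taken over the sums of two squares. They evaluate this sum by reducing to
primitive arithmetic progressions and applying a theorem that rests on the
half-dimensional sieve~\cite[Th.~14.7]{FI}. The major arcs must then be cut
down to logarithmic size, and the leading constant appears as a multiple sum
whose factorisation is a long calculation.

Destagnol and Sofos~\cite{DS}, and Destagnol, Lyczak and Sofos~\cite{DLS} for
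systems of polynomials, showed that in problems of this kind the circle method
need not be reopened, because Birch's asymptotic is uniform in the integers
being represented. We borrow this idea in~\S\ref{s:birch}. Their general
theorems take the distribution of the arithmetic function in progressions as an
input, which has to be supplied separately. Their application to conic
bundles~\cite[Th.~1.1]{DLS} has projective space as its base and saves a power
of $\log\log\log t$.

Our contribution is a one-page elementary treatment of this remaining input,
given in~\S\ref{s:periodic}. The identity~\eqref{eq:identity} turns the sum of
a periodic function over the sums of two squares into sums over Gaussian
integers in discs. Once the right constant is subtracted from the function,
all of these sums have main term zero, so nothing is left to evaluate.
Primitive and imprimitive classes are treated together, and no sieve theorem,
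Dirichlet character or result on primes in progressions is used. The estimate
holds for every period $q$ and loses only $q^\eps$, so the singular series can
be summed term by term, without truncation. The subtracted constant is an
average over residue classes in $\Z[i]$, and so the Euler product for $c_\phi$
comes from the Chinese remainder theorem.

The limiting distribution of sums of two squares in progressions is classical;
see Prachar~\cite{Pra} and Rieger~\cite{Rie}. Our identity is modelled on
Chebyshev's formula $\Lambda=\mu*\log$. The use of a logarithmic weight in this
context is familiar from the elementary proofs of Landau's theorem; see
Selberg~\cite{Sel} and~\cite[Ch.~1]{IK}. The two analytic results that we quote
are those of Birch (Proposition~\ref{prop:birch}) and of
Landau~\eqref{eq:landau}. The argument in~\cite{SV} relies on both of these
works as well.

\begin{notation}
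We write $\mu$, $\tau$ and $\Lambda$ for the M\"obius, divisor and von Mangoldt
functions, and $\e(y):=\exp(2\pi iy)$. Sums over $m\leq x$ run over positive
integers. Implied constants may depend on $f_1$ and $f_2$, and on any
parameter shown as a subscript.

Let $\vartheta:\Z\to\{0,1\}$ be the indicator function of the sums of two
integer squares. For $m>0$ we have $\vartheta(m)=1$ exactly when each prime
$p\equiv3\md4$ divides $m$ to an even power. Hence
$\vartheta(k^2m)=\vartheta(m)$ for all $m\in\Z$ and $k\in\N$, and the conic
$x_0^2+x_1^2=mx_2^2$ has a rational point if and only if $\vartheta(m)=1$.
Landau's theorem (see~\cite[Eq.~(4.90)]{Ten}) states that for $x\geq2$,
\begin{equation}\label{eq:landau}
\sum_{m\leq x}\vartheta(m)=\frac{Kx}{(\log x)^{1/2}}
+O\bigg(\frac{x}{(\log x)^{3/2}}\bigg),\qquad
K:=\frac1{\sqrt2}\prod_{p\equiv3\md4}\Big(1-\frac1{p^2}\Big)^{-1/2}.
\end{equation}
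\end{notation}

\section{Using Birch's theorem to pass to one variable}\label{s:birch}

For $P\geq1$ put
\[
\Theta(P):=\sum_{\substack{\bt\in\Z^n\cap[-P,P]^n\\ \bt\neq\mathbf0,\ f_2(\bt)=0}}
\vartheta(f_1(\bt)).
\]
A point of $B(\Q)$ has two primitive integral representatives, and
$\vartheta(f_1(l\bt))=\vartheta(f_1(\bt))$ for $l\in\N$ because $d$ is even.
M\"obius inversion therefore gives
\begin{equation}\label{eq:mobius}
N(\phi,t)=\frac12\sum_{l\leq t}\mu(l)\Theta(t/l).
\end{equation}
We sort the terms of $\Theta(P)$ by the value of $f_1$, and so we need
\[
R(m;P):=\#\{\bt\in\Z^n\cap[-P,P]^n:f_1(\bt)=m,\ f_2(\bt)=0\}.
\]
For $q\in\N$, $\ba\in(\Z/q\Z)^2$ and $\bg\in\R^2$ let
\[
S_{\ba,q}:=\sum_{\bt\in(\Z/q\Z)^n}\e\Big(\frac{a_1f_1(\bt)+a_2f_2(\bt)}q\Big),
\qquad
I(\bg):=\int_{[-1,1]^n}\e(\gamma_1f_1(\bt)+\gamma_2f_2(\bt))\dd\bt .
\]
The singular series is $\fS(m):=\sum_{q\geq1}A_q(m)$ and the singular integral
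is $J(y)$, where
\[
A_q(m):=q^{-n}\sum_{\substack{\ba\in(\Z/q\Z)^2\\ \gcd(a_1,a_2,q)=1}}
S_{\ba,q}\,\e(-a_1m/q),
\qquad
J(y):=\int_{\R^2}I(\bg)\e(-\gamma_1y)\dd\bg .
\]

\begin{proposition}[{Birch~\cite[Lemmas 5.2, 5.4 and 5.5]{Birch}}]
\label{prop:birch}
Assume~\eqref{ass:Birch}. There are $\delta,\kappa\in(0,1)$ such that
\begin{equation}\label{eq:birchbounds}
S_{\ba,q}\ll q^{n-3-\kappa}\quad\text{if }\gcd(a_1,a_2,q)=1,
\qquad I(\bg)\ll(1+|\bg|)^{-3-\kappa},
\end{equation}
and such that, uniformly for $m\in\Z$ and $P\geq1$,
\begin{equation}\label{eq:birch}
R(m;P)=P^{n-2d}\,\fS(m)J(m/P^d)+O(P^{n-2d-\delta}).
\end{equation}
\end{proposition}

\begin{remark}
This is the case of two forms with target values $(m,0)$; a recent account,
with the uniformity made explicit, is~\cite[\S2]{vI}. In~\eqref{eq:birchbounds}
one needs $3+\kappa<(n-\sigma)/(2^d(d-1))$, which~\eqref{ass:Birch} allows.
These references use boxes with short sides. To pass to $[-1,1]^n$, cut each
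side at $\pm\frac13$ and add the results. No lattice point lies on a dilated
cut when $P\notin3\Z$, and the other $P$ follow by continuity from the right.
\end{remark}

It follows from~\eqref{eq:birchbounds} that, uniformly in $m$ and $y$,
\begin{equation}\label{eq:bounds}
A_q(m)\ll q^{-1-\kappa},\qquad \fS(m)\ll1,\qquad J(y)\ll1,\qquad J'(y)\ll1 .
\end{equation}
Fix $C\geq1$ with $|f_1|\leq C$ on $[-1,1]^n$. Then
$\Theta(P)=R(0;P)-1+\sum_{m\leq CP^d}\vartheta(m)R(m;P)$, and~\eqref{eq:birch}
yields
\begin{equation}\label{eq:onevariable}
\Theta(P)=P^{n-2d}\sum_{m\leq CP^d}\vartheta(m)\fS(m)J(m/P^d)+O(P^{n-d-\delta}).
\end{equation}

\section{Periodic functions summed over the sums of two squares}
\label{s:periodic}

Since $A_q$ has period $q$, equation~\eqref{eq:onevariable} leads us to sums
$\sum_{m\leq x}\vartheta(m)F(m)$ with $F$ periodic.

For each prime $p\equiv1\md4$ choose a Gaussian prime $\rho_p$ of norm $p$.
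For $q\in\N$ let
\[
\cZ_q:=\{z\in\Z[i]:\rho_p\nmid z\text{ for all }p\mid q
\text{ with }p\equiv1\md4\}.
\]
This is a non-empty union of residue classes modulo $q$. If
$F:\Z\to\mathbb{C}$ has period $q$, we define $\E_q(F)$ to be the average of
$F(|z|^2)$ over these classes.

The following notation depends on $q$, but no implied constant does. Let $\cA$
be the set of positive integers composed only of primes $p\equiv1\md4$ with
$p\nmid q$, and let $m^*$ be the largest divisor of $m$ lying in $\cA$. For
$b\in\N$ put
\[
r(b):=\tfrac14\#\{z\in\cZ_q:|z|^2=b\},\qquad
s(b):=\begin{cases}\vartheta(b),&\text{if }b^*=1,\\ 0,&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:identity}
For all $m\in\N$ and $x>0$ we have
\begin{equation}\label{eq:identity}
2\vartheta(m)\log x=\sum_{\substack{ab=m\\ a\in\cA}}
\big(\mu(a)r(b)+s(b)\big)\log\frac xa .
\end{equation}
\end{lemma}

\begin{proof}
Unique factorisation in $\Z[i]$ gives $r(b)=\vartheta(b)\tau(b^*)$. Indeed,
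suppose that $\vartheta(b)=1$ and $p^k\,\|\,b$. If $p\equiv1\md4$, the part of
$z$ above $p$ is $\rho_p^{\,j}\overline{\rho}_p^{\,k-j}$, where $j$ can be any
of $0,\ldots,k$ if $p\nmid q$ and must be $0$ if $p\mid q$. For the other
primes $p$ this part is determined by $k$.

If $ab=m$ with $a\in\cA$, then $\vartheta(b)=\vartheta(m)$ and $b^*=m^*/a$.
Since $\mu*\tau=1$ and $-(\mu\log)*\tau=\Lambda*1=\log$, the terms involving
$r$ add up to
\[
\vartheta(m)\sum_{a\mid m^*}\mu(a)\tau(m^*/a)(\log x-\log a)
=\vartheta(m)(\log x+\log m^*).
\]
Of the terms involving $s$ only $a=m^*$ survives, and it gives
$\vartheta(m)(\log x-\log m^*)$.
\end{proof}

\begin{lemma}\label{lem:disc}
Let $F$ have period $q$, with $|F|\leq1$ and $\E_q(F)=0$. For all $a\in\cA$ and
$y\geq1$,
\[
\Big|\sum_{b\leq y}r(b)F(ab)\Big|+\sum_{b\leq y}s(b)\ll\min\{y,\,q\sqrt y\}.
\]
\end{lemma}

\begin{proof}
The first sum equals
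\[
\frac14\sum_{z\in\cZ_q,\ 0<|z|^2\leq y}F(a|z|^2).
\]
Both sums are therefore $O(y)$, and we may assume that $q\leq\sqrt y$.

Write $a=|\alpha|^2$ with $\alpha\in\Z[i]$. As $a$ is coprime to $q$,
multiplication by $\alpha$ permutes the classes that make up $\cZ_q$. Since
$\E_q(F)=0$, the sum of $F(a|z|^2)=F(|\alpha z|^2)$ over the points of $\cZ_q$
in any $q\times q$ block of lattice points is zero. Partition $\Z[i]$ into such
blocks and discard those contained in the disc $|z|^2\leq y$. The points of the
disc that remain lie within distance $2q$ of its boundary, so there are
$O(q\sqrt y)$ of them. Omitting $z=0$ costs $O(1)$.

If $s(b)=1$, then every prime dividing $b$ to an odd power divides $2q$. So $b$
is a square times a divisor of $2q$, and the second sum is at most $2q\sqrt y$.
\end{proof}

\begin{proposition}\label{prop:periodic}
Let $0<\eps\leq1$. For all $q\in\N$, all $F$ of period $q$ with $|F|\leq1$, and
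all $x\geq2$,
\[
\sum_{m\leq x}\vartheta(m)F(m)=\E_q(F)\frac{Kx}{(\log x)^{1/2}}
+O_\eps\bigg(\frac{q^\eps x}{(\log x)^{3/2}}\bigg).
\]
\end{proposition}

\begin{proof}
For constant $F$ this is~\eqref{eq:landau}. Replacing $F$ by
$\frac12(F-\E_q(F))$, we may thus assume that $\E_q(F)=0$.
Multiply~\eqref{eq:identity} by $F(m)$, sum over $m\leq x$, and apply
Lemma~\ref{lem:disc} with $y=x/a$. Since
$\min\{y,q\sqrt y\}\leq q^\eps y^{1-\eps/2}$ and $\vartheta=1$ on $\cA$, we get
\[
(\log x)\sum_{m\leq x}\vartheta(m)F(m)\ll
q^\eps\sum_{a\leq x}\vartheta(a)\Big(\frac xa\Big)^{1-\eps/2}\log\frac xa .
\]
In the sum on the right, the terms with $a\leq\sqrt x$ contribute
$O_\eps(x^{1-\eps/4}\log x)$. The other terms lie in ranges
$2^{-j-1}x<a\leq2^{-j}x$ with $j\geq0$ and $2^{-j}x>\sqrt x$.
By~\eqref{eq:landau}, such a range contributes
$O((j+1)2^{-j\eps/2}x(\log x)^{-1/2})$. The whole sum is therefore
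$O_\eps(x(\log x)^{-1/2})$, as required.
\end{proof}

\section{Deduction of the asymptotic}\label{s:proof}

\subsection{Summing the singular series}

Define
\[
\fL:=\sum_{q\geq1}\E_q(A_q),\qquad \fJ:=\int_0^CJ(y)\dd y .
\]
The series converges absolutely by~\eqref{eq:bounds}.

\begin{lemma}\label{lem:theta}
For $P\geq2$ we have
\[
\Theta(P)=\frac{K\fL\fJ}{\sqrt d}\,\frac{P^{n-d}}{(\log P)^{1/2}}
+O\bigg(\frac{P^{n-d}}{(\log P)^{3/2}}\bigg).
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:periodic} with $\eps=\kappa/2$ to each $A_q$,
rescaled by means of~\eqref{eq:bounds}, and sum over $q$. As
$\sum_q q^{-1-\kappa/2}$ converges, for $x\geq2$ we obtain
\begin{equation}\label{eq:G}
G(x):=\sum_{m\leq x}\vartheta(m)\fS(m)=\frac{K\fL x}{(\log x)^{1/2}}
+O\bigg(\frac x{(\log x)^{3/2}}\bigg).
\end{equation}
Put $T=P^d\geq4$. Uniformly for $0\leq y\leq C$ we then have
\[
G(yT)=\frac{K\fL\,yT}{(\log T)^{1/2}}+O\bigg(\frac T{(\log T)^{3/2}}\bigg).
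\]
Indeed, if $y\leq T^{-1/2}$, then $G(yT)$ and the main term are both
$O(\sqrt T)$. For larger $y$ we use~\eqref{eq:G}, together with
$(\log yT)^{-1/2}=(\log T)^{-1/2}+O(|\log y|(\log T)^{-3/2})$ and
$y|\log y|\ll1$. Since $J$ and $J'$ are bounded, partial summation now gives
\begin{align*}
\sum_{m\leq CT}\vartheta(m)\fS(m)J(m/T)
&=G(CT)J(C)-\int_0^CG(yT)J'(y)\dd y\\
&=\frac{K\fL\fJ\,T}{(\log T)^{1/2}}+O\bigg(\frac T{(\log T)^{3/2}}\bigg).
\end{align*}
Substituting this into~\eqref{eq:onevariable} proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main1}}

We may assume that $t\geq4$. Lemma~\ref{lem:theta} shows that
$\Theta(P)\ll P^{n-d}$ for $P\geq1$. As $n-d\geq2$, the terms
of~\eqref{eq:mobius} with $l>\sqrt t$ contribute $O(t^{n-d-1/2})$. For
$l\leq\sqrt t$ the same lemma gives
\[
\Theta(t/l)=\frac{t^{n-d}}{l^{n-d}}
\bigg(\frac{K\fL\fJ}{(d\log t)^{1/2}}
+O\Big(\frac{\log2l}{(\log t)^{3/2}}\Big)\bigg).
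\]
Since $\sum_{l\leq\sqrt t}\mu(l)l^{d-n}=\zeta(n-d)^{-1}+O(t^{-1/2})$ and
$\sum_l l^{d-n}\log2l$ converges, the theorem follows with
\begin{equation}\label{eq:constant}
c_\phi=\frac{K\fL\fJ}{2\zeta(n-d)\sqrt d}.
\end{equation}
This completes the proof.\qed

\section{Interpreting the leading constant}\label{s:constant}

It remains to express~\eqref{eq:constant} through local densities. Let $\cN_p$
be the set of $y\in\Z_p$ for which $x_0^2+x_1^2=yx_2^2$ has a $\Q_p$-point, and
let $w_p$ be its Haar measure, where $\Z_p$ has measure $1$. The formulas for
the Hilbert symbol~\cite[Ch.~III, Th.~1]{SerreCourse} give
\[
\cN_p=\begin{cases}
\Z_p,\\
\{0\}\cup\bigcup_{j\geq0}p^{2j}\Z_p^\times,\\
\{0\}\cup\bigcup_{j\geq0}2^j(1+4\Z_2),
\end{cases}
\qquad
w_p=\begin{cases}
1,&\text{if }p\equiv1\md4,\\
(1+1/p)^{-1},&\text{if }p\equiv3\md4,\\
1/2,&\text{if }p=2.
\end{cases}
\]
As in~\cite{SV}, the $p$-adic density of soluble fibres is
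\begin{equation}\label{def:ell}
\ell_p:=\lim_{k\to\infty}
\frac{\#\{\bt\in(\Z\cap[0,p^k))^n:p^k\mid f_2(\bt),\ f_1(\bt)\in\cN_p\}}{p^{k(n-1)}}.
\end{equation}

\begin{lemma}\label{lem:padic}
The limits~\eqref{def:ell} exist, $\ell_p/w_p=1+O(p^{-1-\kappa})$, and
$\fL=\prod_p\ell_p/w_p$.
\end{lemma}

\begin{proof}
We first show that if $F$ has period $p^k$, and is viewed as a function on
$\Z_p$, then
\begin{equation}\label{eq:local}
\E_{p^k}(F)=\frac1{w_p}\int_{\cN_p}F(y)\dd y .
\end{equation}
This is trivial for $k=0$, so let $k\geq1$. If $p\equiv1\md4$, then
$\Z[i]/(p^k)\cong(\Z/p^k\Z)^2$. The norm becomes the product of the two
coordinates, and $\cZ_{p^k}$ is the set where a specified coordinate is a unit.
So the norm is equidistributed modulo $p^k$, which is~\eqref{eq:local}.

For the other primes, $\E_{p^k}(F)$ is the mean of $F(z\overline z)$ over
$z\in\Z_p[i]$. Let $(\rho,U)$ be $(p,\Z_p^\times)$ if $p$ is odd, and
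$(1+i,1+4\Z_2)$ if $p=2$. The norm is a homomorphism from $\Z_p[i]^\times$ onto
$U$, so it takes the uniform measure on $\rho^j\Z_p[i]^\times$ to the uniform
measure on $(\rho\overline\rho)^jU$. As $j$ varies, these two families of sets
partition $\Z_p[i]\setminus\{0\}$ and $\cN_p\setminus\{0\}$, and in both the
measures are proportional to $(\rho\overline\rho)^{-j}$. This
proves~\eqref{eq:local}.

For coprime $q$ and $q'$, the Chinese remainder theorem gives
$A_{qq'}=A_qA_{q'}$ and $\E_{qq'}(A_qA_{q'})=\E_q(A_q)\E_{q'}(A_{q'})$.
Hence, by~\eqref{eq:bounds},
\[
\fL=\prod_p\fL_p,\qquad
\fL_p:=\sum_{j\geq0}\E_{p^j}(A_{p^j})=1+O(p^{-1-\kappa}).
\]
By orthogonality of additive characters,
\[
D_k(y):=\sum_{j=0}^kA_{p^j}(y)
=\frac{\#\{\bt\in(\Z/p^k\Z)^n:f_1(\bt)\equiv y,\ f_2(\bt)\equiv0\md{p^k}\}}
{p^{k(n-2)}}.
\]
We have $D_k(y)\ll1$ by~\eqref{eq:bounds}, and
$\int_{\cN_p}D_k\to w_p\fL_p$ by~\eqref{eq:local}. Outside $p^{k-1}\Z_p$ the
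set $\cN_p$ is a union of classes modulo $p^k$. So the quotient
in~\eqref{def:ell} differs from $\int_{\cN_p}D_k$ by at most
$\int_{p^{k-1}\Z_p}D_k\ll p^{1-k}$, and therefore $\ell_p=w_p\fL_p$.
\end{proof}

We turn to the real place. The part of the cube over which the conic has a real
point is $\Omega:=\{\bt\in[-1,1]^n:f_1(\bt)\geq0\}$.

\begin{lemma}\label{lem:real}
We have
\[
\fJ=\lim_{\eta\to0^+}\frac{\vol\{\bt\in\Omega:|f_2(\bt)|\leq\eta\}}{2\eta}
=\int_\R\int_\Omega\e(\gamma f_2(\bt))\dd\bt\dd\gamma .
\]
\end{lemma}

\begin{proof}
The image of Lebesgue measure on $[-1,1]^n$ under $(f_1,f_2)$ has Fourier
transform $I$, which is integrable by~\eqref{eq:birchbounds}. This image
therefore has the continuous, compactly supported density
$\Phi(y,u):=\int_{\R^2}I(\bg)\e(-\gamma_1y-\gamma_2u)\dd\bg$. It follows that
$\Psi(u):=\int_0^C\Phi(y,u)\dd y$ is a continuous density for the image of
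Lebesgue measure on $\Omega$ under $f_2$. Since $\Psi(0)=\fJ$, the first
equality holds.

By Fubini's theorem, $\Psi(u)=\int_\R W(\gamma)\e(-\gamma u)\dd\gamma$ for an
integrable function $W$. Fourier inversion shows that
$W(\gamma)=\int_\R\Psi(u)\e(\gamma u)\dd u=\int_\Omega\e(\gamma f_2(\bt))\dd\bt$
almost everywhere. The second equality now follows from $\Psi(0)=\int_\R W$.
\end{proof}

\begin{theorem}\label{thm:main2}
The constant in Theorem~\ref{thm:main1} has the following properties.
\begin{enumerate}
\item It is positive whenever some smooth fibre of $\phi$ has a rational point.
\item It is given by
\[
c_\phi=\frac{\fJ}{\sqrt{\pi d}}\prod_p
\frac{(1-p^{d-n})\,\ell_p}{(1-1/p)^{1/2}},
\]
where the product, taken over the primes in increasing order, converges.
\end{enumerate}
\end{theorem}

\begin{remark}
The double integral in Lemma~\ref{lem:real} is the real density used
in~\cite{SV}, and the factor at $p$ above is denoted there by
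$\tau_p/\lambda_p$. Thus Theorem~\ref{thm:main2} is the theorem on the leading
constant in~\cite[\S5]{SV}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
(1) By~\eqref{eq:constant} and Lemma~\ref{lem:padic}, it is enough to show that
$\fJ$ and all the $\ell_p$ are positive. Let $\mathbf v\in\Z^n$ represent the
point of $B$ below the given fibre. Then $f_2(\mathbf v)=0$, while
$f_1(\mathbf v)$ is positive and lies in every $\cN_p$. Also
$\nabla f_2(\mathbf v)\neq\mathbf0$, because $B$ is smooth.

A small positive multiple of $\mathbf v$ lies in the interior of $\Omega$, and
near that point $f_2$ can be taken as a coordinate. The volume in
Lemma~\ref{lem:real} is therefore $\gg\eta$ for small $\eta$, and $\fJ>0$.
Since $\cN_p\setminus\{0\}$ is open, there is an $h$ such that
$f_1(\bt)\in\cN_p$ for all $\bt\equiv\mathbf v\md{p^h}$. For large $k$,
Hensel's lemma provides $\gg_p p^{k(n-1)}$ solutions of
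$f_2(\bt)\equiv0\md{p^k}$ in this class, so $\ell_p>0$.

(2) Let $\chi$ be the non-trivial character modulo $4$. Then
\[
\frac{w_p}{(1-1/p)^{1/2}}=\begin{cases}
(1-\chi(p)/p)^{-1/2},&\text{if }p\equiv1\md4,\\
(1-\chi(p)/p)^{-1/2}(1-1/p^2)^{-1/2},&\text{if }p\equiv3\md4,\\
1/\sqrt2,&\text{if }p=2.
\end{cases}
\]
Euler's product $\prod_p(1-\chi(p)/p)^{-1}$ converges to $\pi/4$, so
$\prod_pw_p(1-1/p)^{-1/2}=K\sqrt\pi/2$. By Lemma~\ref{lem:padic}, the product
in the statement converges to $\sqrt\pi K\fL/(2\zeta(n-d))$. The formula is
therefore the same as~\eqref{eq:constant}.
\end{proof}

\end{document}
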